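\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A short proof of the Green--Sisask theorem]{A short proof of the Green--Sisask theorem on sets with the most three-term progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be prime. Green and Sisask showed that a set of $n \leq cN$ residues modulo $N$ contains at most $\lceil n^2/2\rceil$ three-term arithmetic progressions, where $c>0$ is absolute, and they determined the extremal sets. We give a short, self-contained proof of both statements. Parseval's identity and one application of Ramsey's theorem replace the Balog--Szemer\'edi--Gowers theorem, the sumset inequalities, the decomposition theorem and the rectification theorem of the original argument.
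\end{abstract}

\maketitle

\section{Introduction}

How many three-term arithmetic progressions can a set of given size contain? For integers the question is settled by listing the elements in order. For residues modulo a prime there is no order to use, and progressions may wrap around. Green and Sisask \cite{gs} proved that the answer is nevertheless the same, as long as the density of the set is below an absolute constant.

By a \emph{3AP} in a set $A$ we mean an ordered triple $(x,y,z) \in A^3$ with $x+z=2y$, constant triples included, and $T_3(A)$ denotes the number of these. In $\Z$, and in $\Z/N\Z$ for odd $N$, the terms in any two positions determine the third. The following sets turn out to be extremal.

\begin{definition}[Extremal sets]\label{ext}
For integers $k,m \geq 0$ put
\begin{align*}
E(k,m) &:= \{x \in \Z : |x| \leq k\} \cup \{\pm(k+2j) : 1 \leq j \leq m\},\\
F(k,m) &:= E(k,m) \setminus \{-k-2m\}.
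\end{align*}
Let $G$ be $\Z$ or $\Z/N\Z$ with $N$ prime. An $n$-element subset of $G$ is \emph{standard} if it equals $\{u+vs : s \in S\}$, where $u,v \in G$, $v \neq 0$, and $S$ is an $n$-element set of the form $E(k,m)$ or $F(k,m)$.
\end{definition}

\begin{theorem}[Green--Sisask, integer case]\label{int}
If $A \subseteq \Z$ has $n \geq 1$ elements then $T_3(A) \leq \lceil n^2/2\rceil$, with equality precisely when $A$ is standard.
\end{theorem}

Let $M_3(n,N)$ be the largest value of $T_3$ on $n$-element subsets of $\Z/N\Z$. Croot \cite{croot} proved that $M_3(\lfloor \alpha N\rfloor,N)/N^2$ converges as $N \to \infty$ along the primes. The main theorem of \cite{gs}, which we reprove here, shows in particular that the limit is $\alpha^2/2$ for small $\alpha$.

\begin{theorem}[Green--Sisask]\label{main}
There is an absolute constant $c>0$ such that $M_3(n,N) = \lceil n^2/2\rceil$ whenever $N$ is prime and $1 \leq n \leq cN$. In this range the sets attaining the maximum are precisely the standard ones.
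\end{theorem}

The difficulty lies in showing that most of an extremal set can be dilated into a short interval. In \cite{gs} this is done by splitting an arbitrary set into pieces of small doubling and a remainder. The pieces are extracted by iterating the Balog--Szemer\'edi--Gowers theorem and are merged in a second iteration, and the Pl\"unnecke--Ruzsa inequality controls the energy between their dilates. Each piece is then treated by the rectification theorem \cite{blr,gr}. The decomposition remains in use for related problems (see \cite{rsxzz}), and we know of no earlier proof of Theorem \ref{main} that avoids it.

Our argument makes no use of sumsets. A sparse set with many 3APs has many large Fourier coefficients. By Ramsey's theorem, some of the corresponding characters have an average $\psi$ for which $\psi(u+v) \approx \psi(u)\psi(v)$ for almost all relevant $u,v$. For a typical 3AP, each of $|\psi(x)|, |\psi(2y)|, |\psi(z)|$ is then close to the product of the other two, so all three are near $0$ or all three are near $1$. A count shows that the first alternative is rare. Where $|\psi|$ is near $1$ the characters nearly agree, and the difference of two of their frequencies is the dilation we want.

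This is carried out in \S\S \ref{mult-sec}--\ref{conc-sec}. The two elementary steps on either side, in \S \ref{int-sec} and \S \ref{exact-sec}, follow \cite{gs} with minor changes and are proved in full. The origins of the idea in \S \ref{mult-sec} are described at the end of that section.

\section{Counting 3APs in the integers}\label{int-sec}

A finite set $S \subseteq \Z$ containing $0$ has the form $E(k,m)$ if and only if
\begin{equation}\label{parity}
b \in S,\quad b' \equiv b \ (\mathrm{mod}\ 2),\quad |b'| \leq |b| \qquad \Longrightarrow \qquad b' \in S.
\end{equation}
Necessity is clear. For sufficiency, take $k=0$ if $S$ has no odd element. Otherwise the largest even and the largest odd element can be written, in some order, as $k-1$ and $k+2m$.

\begin{proof}[Proof of Theorem \ref{int}]
Let $a_1 < \dots < a_n$ be the elements of $A$. A non-constant 3AP has one end on each side of its middle term, so
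\[ T_3(A) \leq \sum_{j=1}^n \big(1 + 2\min(j-1,n-j)\big) = \lceil n^2/2\rceil. \]
Equality is equivalent to the following condition.
\begin{itemize}
\item[$(*)$] For each $a \in A$, reflection in $a$ sends the elements on the less populated side of $a$ (either side, in a tie) into $A$.
\end{itemize}

In $E(k,m)$ or $F(k,m)$, that side is the right if $a>0$ and the left if $a \leq 0$. For $b$ on that side, $2a-b$ has the parity of $b$ and $-|b| < 2a-b \leq |b|$. By \eqref{parity} it is an element of $E(k,m)$ other than the least. Thus standard sets satisfy $(*)$.

Conversely, assume $(*)$. The case $n=1$ is trivial, so let $n \geq 2$ and put $t := \lceil n/2\rceil$. If $n$ is even we may suppose, reflecting $A$ if need be, that $a_n - a_{t+1} \geq a_t - a_1$. The set of rationals
\[ A' := \{(a-a_t)/(a_{t+1}-a_t) : a \in A\} \]
satisfies $(*)$, contains $0$, and has least positive element $1$. Apply $(*)$ at $0$. For odd $n$ it says that $S := A'$ is symmetric about $0$. For even $n$ it says that the $t-1$ negative elements reflect onto all but one of the $t$ positive ones. The one missed is $\max A'$, because $\max A' > -\min A'$, and so $S := A' \cup \{-\max A'\}$ is symmetric.

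In both cases, $(*)$ at $1$ shows that if $b \in S$ and $b>1$ then $2-b \in S$, and hence $b-2 \in S$. Repeated subtraction of $2$ therefore leads, within $S$, from any positive element to $S \cap (-1,1] = \{0,1\}$. So $S$ consists of integers and satisfies \eqref{parity}. It follows that $S = E(k,m)$ for some $k,m$, and that $A'$ is $E(k,m)$ or $F(k,m)$.
\end{proof}

From now on $N$ is an odd prime. For $x \in \Z/N\Z$, let $\|x\|$ be the distance from $x/N$ to the nearest integer.

\begin{lemma}[Sets in a half-circle]\label{lift}
Let $B \subseteq \Z/N\Z$, and suppose that some $d \neq 0$ satisfies $\|db\| < 1/4$ for all $b \in B$. Then $T_3(B) \leq \lceil |B|^2/2\rceil$, and equality forces $B$ to be standard.
\end{lemma}

\begin{proof}
Represent the residues $db$ by integers in $(-N/4,N/4)$. Such integers satisfy $|x+z-2y| < N$, so they form a 3AP modulo $N$ exactly when they form one in $\Z$. Now apply Theorem \ref{int}.
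\end{proof}

\section{An almost multiplicative average of characters}\label{mult-sec}

We write $\E$ for the average over a finite set. For non-empty $X \subseteq \Z/N\Z$, put
\[ \wh X(t) := \E_{x \in X}\, e^{2\pi i tx/N}. \]
Thus $|\wh X(-t)| = |\wh X(t)| \leq 1$, and Parseval's identity reads $\sum_t |\wh X(t)|^2 = N/|X|$.

We need Ramsey's theorem in the following form: if the edges of a complete graph on at least $L^{L^2}$ vertices are coloured with $L \geq 2$ colours, then there is a monochromatic clique of size $L$. (Choose a vertex, pass to its largest neighbourhood of a single colour, and do this $L^2$ times. Some $L$ of the chosen vertices used the same colour.)

\begin{lemma}[Almost multiplicativity]\label{mult}
Let $L \geq 2$ be an integer. Let $V,\Lambda \subseteq \Z/N\Z$, where $V = -V$ is non-empty and $|\Lambda| \geq L^{L^2}$. Then there is a set $R \subseteq \Lambda$ of size $L$ such that
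\[ \E_{u,v \in V} \big|\wh R(u+v) - \wh R(u)\wh R(v)\big|^2 \leq 5/L. \]
\end{lemma}

\begin{proof}
Put $g_{rs} := \wh V(r-s)$. Since $V=-V$, we have $g_{rs} = g_{sr} \in [-1,1]$. Cut $[-1,1]$ into $L$ intervals of equal length, and colour each pair $\{r,s\} \subseteq \Lambda$ by the interval containing $g_{rs}$. Let $R$ be a monochromatic set of size $L$, and let $\theta$ be the midpoint of its interval.

Expand the square and average over $u$ and $v$ first. With $r,s,t$ ranging independently over $R$, the quantity to be bounded equals
\[ \E_{r,s}\, g_{rs}^2 - 2\,\E_{r,s,t}\, g_{rs}g_{rt} + (\E_{r,s}\, g_{rs})^2. \]
The middle average is $\E_r(\E_s\, g_{rs})^2 \geq (\E_{r,s}\, g_{rs})^2$. Hence the whole expression is at most the variance of $g_{rs}$, and so at most $\E_{r,s}(g_{rs}-\theta)^2$. To this last average the pairs with $r \neq s$ contribute at most $1/L^2$, and those with $r=s$ at most $4/L$.
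\end{proof}

\emph{Remark.} The lemma is a finite analogue of a classical fact about measure algebras: weak limits of characters are generalised characters in the sense of \v{S}re\u{\i}der \cite{sreider}. Limits of this kind also underlie the proof of Cohen's idempotent theorem by It\^o and Amemiya \cite{ia}. The variance computation is a form of a principle familiar from spin glasses and the pinning lemma, that concentration of the overlaps (here $g_{rs}$) corresponds to decorrelation of most pairs of coordinates; see \cite{montanari} and \cite[Chapter 2]{miolane}.

\section{Large Fourier coefficients, concentration and 3APs}\label{conc-sec}

Fix the constants
\[ \eta := 10^{-6}, \qquad L := \eta^{-5}, \qquad c := L^{-L^2}/240. \]
Throughout this section $A \subseteq \Z/N\Z$ is a set with
\begin{equation}\label{hyp}
1 \leq n := |A| \leq cN \qquad \text{and} \qquad T_3(A) \geq n^2/2.
\end{equation}
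Given a set $R$, call a 3AP $(x,y,z)$ \emph{low} if the three numbers $|\wh R(x)|$, $|\wh R(2y)|$, $|\wh R(z)|$ are all at most $\eta$, and \emph{high} if they are all at least $1-\eta$.

\begin{lemma}[Dichotomy]\label{dich}
There is a set $R \subseteq \Z/N\Z$ of size $L$ such that
\begin{itemize}
\item[(i)] at most $0.6n$ elements $a \in A$ have $|\wh R(a)| \leq \eta$;
\item[(ii)] at most $n^2/1000$ of the 3APs in $A$ are neither low nor high.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda_0 := \{r : |\wh A(r)| \geq 0.45\}$. By orthogonality and Parseval's identity,
\[ \frac12 \leq \frac{T_3(A)}{n^2} = \frac nN \sum_r \wh A(r)^2 \wh A(-2r) \leq \frac nN |\Lambda_0| + 0.45, \]
where we split the sum according to whether $-2r \in \Lambda_0$. Hence $|\Lambda_0| \geq N/(20n) \geq 12L^{L^2}$. Choose $\Lambda \subseteq \Lambda_0$ of size at least $L^{L^2}$ on which the values of $\wh A$ lie in a single sector of angle $\pi/6$. Let $R$ be given by Lemma \ref{mult}, applied to $\Lambda$ and
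\[ V := \{\pm a, \pm 2a : a \in A\}. \]

(i) By the choice of $\Lambda$,
\[ \E_{a \in A} |\wh R(a)| \geq |\E_{a \in A} \wh R(a)| = |\E_{r \in R} \wh A(r)| \geq 0.45\cos(\pi/12) > 0.43. \]
If (i) failed, the left side would be at most $0.4+\eta$.

(ii) Call $(u,v) \in V^2$ \emph{bad} if $|\wh R(u+v) - \wh R(u)\wh R(v)| > \eta^2$. There are at most $5|V|^2/(L\eta^4) \leq 80\eta n^2$ bad pairs. Discard each 3AP for which one of $(x,z)$, $(x,-2y)$, $(-2y,z)$ is bad. This removes at most $240\eta n^2 < n^2/1000$ of them.

For any remaining 3AP, the relation $x + (-2y) + z = 0$ shows that each of $|\wh R(x)|, |\wh R(2y)|, |\wh R(z)|$ is within $\eta^2$ of the product of the other two. Writing them in order as $p_1 \leq p_2 \leq p_3$, we obtain
\[ p_3(1-p_1) \leq p_3 - p_1p_2 \leq \eta^2. \]
Thus $p_3 \leq \eta$ or $p_1 \geq 1-\eta$.
\end{proof}

\begin{proposition}[Concentration]\label{conc}
There is $d \neq 0$ such that $\|da\| < 1/24$ for at least $0.9n$ elements $a \in A$.
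\end{proposition}

\begin{proof}
If $n \leq 9$ then $N > 24^n$. Two of the $N$ points $(ra/N)_{a \in A}$ of the torus then lie in the same half-open box of side $1/24$, and we take $d$ to be the difference of the two values of $r$.

Suppose that $n \geq 10$, take $R$ from Lemma \ref{dich}, and put
\begin{equation}\label{defect}
D(x) := 1 - |\wh R(x)|^2 = \E_{r,s \in R}\Big(1 - \cos\frac{2\pi(r-s)x}{N}\Big).
\end{equation}
Let $H := \{a \in A : D(2a) \leq 8\eta\}$ and $h := |H|/n$. We show that nearly all of $H$ can be dilated into the required interval, and then that $h > 0.95$.

\emph{Choosing $d$.} Sum \eqref{defect} over $x=2a$ with $a \in H$. At least half of the pairs $(r,s)$ have $r \neq s$, so some $d = 2(r-s) \neq 0$ satisfies
\[ \sum_{a \in H} \Big(1 - \cos\frac{2\pi da}{N}\Big) \leq 16\eta n. \]
A term with $\|da\| \geq 1/24$ is at least $1-\cos(\pi/12) > 0.03$. Hence $B := \{a \in H : \|da\| < 1/24\}$ satisfies $|H \setminus B| \leq n/1000$.

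\emph{Counting high 3APs.} Since $1-\cos 2\phi \leq 4(1-\cos\phi)$, we have $D(2x) \leq 4D(x)$. A high 3AP has $D(x), D(2y), D(z) \leq 2\eta$, so all of its terms lie in $H$. By Lemma \ref{lift} and the assumption $n \geq 10$, the number of high 3APs is at most
\[ T_3(B) + 3n|H \setminus B| \leq \frac{h^2n^2+1}{2} + 0.003n^2 \leq \Big(\frac{h^2}{2} + 0.008\Big)n^2. \]

\emph{Counting low 3APs.} In a low 3AP, both $x$ and $z$ are among the at most $0.6n$ elements of Lemma \ref{dich}(i), and $y \notin H$. Counting by $(x,z)$ or by $(x,y)$, we find at most $0.6\min(0.6,1-h)n^2$ low 3APs.

These two counts, with Lemma \ref{dich}(ii) and \eqref{hyp}, give
\[ f(h) := \tfrac12 h^2 + 0.6\min(0.6,1-h) > 0.49. \]
The function $f$ is increasing on $[0,0.4]$ and convex on $[0.4,0.95]$, with $f(0.4) = 0.44$ and $f(0.95) = 0.48125$. Therefore $h > 0.95$, and $|B| \geq (h-0.001)n > 0.9n$.
\end{proof}

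\section{From most of the set to all of it}\label{exact-sec}

It remains to deal with the exceptional tenth of the set, for which we use the counting argument of \cite[\S 5]{gs}.

\begin{proof}[Proof of Theorem \ref{main}]
An $n$-element set $E(k,m)$ or $F(k,m)$ exists for every $n$. It lies in $[-n,n]$, so reduction modulo $N$ is injective on it. By Theorem \ref{int}, every standard $n$-element subset of $\Z/N\Z$ therefore has at least $\lceil n^2/2\rceil$ 3APs. It now suffices to show that every $A$ satisfying \eqref{hyp} satisfies the hypothesis of Lemma \ref{lift}.

Put
\[ A_0 := \{a \in A : \|a\| < 1/24\}, \qquad A_1 := \{a \in A : \|2a\| < 1/4\}, \]
and let $s := |A \setminus A_1|$. By Proposition \ref{conc} we may assume, after dilating $A$, that $s \leq |A \setminus A_0| \leq n/10$. We claim that $s=0$.

If two terms of a 3AP in $A$ lie in $A_0$ then the third lies in $A_1$, because $\|2y\| \leq \|x\| + \|z\|$ and $\|2z\| \leq 4\|y\| + 2\|x\|$, and likewise with $x$ and $z$ exchanged. So a 3AP that is not contained in $A_1$ has a term outside $A_1$ and, in another position, a term outside $A_0$. There are at most $6s \cdot n/10$ such 3APs. Applying Lemma \ref{lift} to $A_1$ and using $n \geq 10s$, we obtain
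\[ \frac{n^2}{2} \leq T_3(A) \leq \frac{(n-s)^2+1}{2} + \frac{3sn}{5} \leq \frac{n^2+1-7s^2}{2}. \]
Hence $s=0$, and Lemma \ref{lift} applies to $A$ with $d=2$.
\end{proof}

\section{Some remarks on the proof}

In \S \ref{conc-sec}, apart from the case $n \leq 9$, the sparsity of $A$ serves only to make $\Lambda_0$ large enough for Ramsey's theorem. The primality of $N$ serves only to make $2$ and $r-s$ invertible.

Our constant $c$ is explicit but extremely small, and we have not tried to optimise it. Green and Sisask observed that the theorem cannot hold with $c > 1/3$ \cite[\S 6]{gs}. The argument here does not address the best possible value.

\end{document}
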